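# The price of isotropy: optimal Poisson trees and succession lines in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how local a direction-free Poisson tree can be. Let $d\ge2$. For every rule that commutes with rigid motions and builds a one-ended tree or a succession line on a Poisson process in $\mathbb R^d$, the ball of radius $r$ fails to determine the output at its centre with probability at least of order $r^{-d}$. We construct a tree and its preorder line that attain this order. The same construction has optimal displacements: the $n$th point of the line lies within distance $O(n^{1/d})$, with tail $\exp(-cr^d)$. A moment version of the displacement bound holds for every invariant point process without symmetries.

## 1. Introduction

Throughout, $d\ge 2$, $B(x,r)$ is an open ball, and $c,C$ are positive constants depending only on $d$. Unless stated otherwise, $S$ is a Poisson process of intensity 1 in $\mathbb R^d$, and $\mathbb P^\circ$ is its Palm law, the law of $S\cup\{0\}$.

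A *succession line* is an ordering of $S$ isomorphic to $\mathbb Z$. Under $\mathbb P^\circ$ we write it as $(X_n)_{n\in\mathbb Z}$ with $X_0=0$. In a one-ended tree, the *mother* $\alpha(x)$ is the first step from $x$ towards infinity.

### Previous results

Ferrari, Landim and Thorisson [FLT] take $\alpha(x)$ to be the first point of $S$ in a vertical half-cylinder above $x$. They prove that this gives a one-ended tree and a succession line for $d=2,3$, and infinitely many trees for $d\ge4$. Their rule is very local: $\alpha(0)$ is determined inside $B(0,r)$ except with probability $Ce^{-cr}$. They asked for a construction in all dimensions, and for one that uses no distinguished direction.

Holroyd and Peres [HP] constructed an isometry-equivariant one-ended tree and succession line in every dimension. Timár [T1] extended this to all invariant point processes of finite intensity with trivial symmetry group. These constructions use cuts at all scales at once. The papers bound neither $|X_n|$ nor the distance to which one must look.

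Timár [T2] later constructed one-ended factor-of-iid spanning trees in one-ended amenable unimodular graphs. Applied to the Delaunay graph, this gives short edges, but neither of those two bounds. With extra randomness one can order the points along a stationary Peano curve (see [AAH] for such curves), but that ordering is not a function of $S$.

### New results

A *rule* $F$ assigns to each $x\in S$ a finite set $F(x,S)\subset S\setminus\{x\}$ of out-neighbours, in a Borel and translation-equivariant way. It need only be defined on an invariant set of full measure. It is *isotropic* if it commutes with all orientation-preserving isometries.

The *$r$-window* of $x$ is $((S-x)\cap B(0,r))\setminus\{0\}$. A window $w$ is *decisive* if there is a set $f(w)$ such that $F(0,\{0\}\cup w\cup\eta)=f(w)$ for almost every Poisson configuration $\eta$ outside $B(0,r)$. Necessarily $f(w)\subset w$. Put
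$$q_F(r)=\mathbb P^\circ(\text{the $r$-window of $0$ is not decisive}).$$
This is the tail of the coding radius of $F$.

**Theorem 1 (lower bound).** Let $F$ be an isotropic rule such that almost surely

1. infinitely many points can be reached from each point along directed edges, and
2. there is no directed cycle through three or more distinct points.

Then, for every $r>0$,
$$q_F(r)\ \ge\ \frac{1-e^{-(2r)^d}}{(2r)^d}.$$

This covers mother maps and successor maps. It also covers the neighbour sets of any locally finite undirected forest with only infinite components, such as the minimal spanning forest.

**Theorem 2 (optimal construction).** In every dimension $d\ge2$ there are a locally finite one-ended tree on $S$ and a succession line, both deterministic isometry-equivariant functions of $S$, with the following properties.

- **(a)** The line is a preorder traversal of the tree.
- **(b)** Each of the rules "mother", "set of tree neighbours", "successor" and "predecessor" satisfies $q_F(r)\le Cr^{-d}$.
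- **(c)** For all $n\ge1$ and $r\ge Cn^{1/d}$,
$$\mathbb P^\circ\Big(\max_{|j|\le n}|X_j|>r\Big)\le e^{-cr^d},\qquad \mathbb P^\circ(|\alpha(0)|>r)\le e^{-cr^d}.$$

By Theorem 1, (b) is optimal up to the constant. So the coding radius of a direction-free Poisson tree can have every moment below $d$, but never a finite $d$th moment. In particular, the exponential locality of [FLT] is incompatible with isotropy, even in the plane.

Part (c) is also optimal up to constants. The ball $B(0,r)$ contains no other point with probability $e^{-|B(0,r)|}$, and the $2n$th nearest point to the origin is at distance of order $n^{1/d}$.

The last result strengthens the tree and line theorem of [T1] in its full generality.

**Theorem 3 (general processes).** Let $\Gamma$ be a closed group of isometries containing all translations. Let $S$ be any $\Gamma$-invariant simple point process of intensity $\lambda\in(0,\infty)$ whose stabilizer in $\Gamma$ is almost surely trivial. Then $S$ has a $\Gamma$-equivariant locally finite one-ended tree factor with a preorder succession line satisfying
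$$\mathbb E^\circ\max_{|j|\le n}|X_j|^d\le Cn/\lambda\qquad(n\ge1).$$
The constant does not depend on the process.

Theorem 1 uses rotations. I do not decide whether, for $d\ge4$, a merely translation-equivariant connected tree can have an exponential coding tail.

### Methods and credit

For Theorem 1, a rule that is too local produces a periodic path in a periodic configuration. We bend this path into a circle and use the Lovász local lemma to show that the resulting cycle has positive probability.

For Theorem 2 we build a tree from small scales to large ones, leaving only boundedly many undecided vertices in each block. We choose its contour so that every piece of diameter $t$ sweeps out a ball of radius $ct$.

Several ingredients are borrowed. Nested partitions and depth-first traversals are used in [FLT, HP, T1], and our blocks resemble Christ's cubes [Ch]. The sweeping property is a quantitative form of Kari's plane-filling property (see [BB]). The extraction of randomness in Section 5 is in the spirit of [HLS], and the nets are built in rounds, as in Luby's algorithm [Lu]. We use the Mecke formula [LP] and the mass transport principle [HP] in their standard forms.

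## 2. Proof of Theorem 1

We use the symmetric local lemma of Erdős and Lovász [AS, Ch. 5]. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.

Fix $r$ and suppose that $(2r)^dq_F(r)<1-e^{-(2r)^d}$.

**Step 1: a periodic configuration.** For $I\subset\{1,\dots,n\}$, let $W(n,I)\subset B(0,r)^n$ consist of the tuples $(y_1,\dots,y_n)$ that form a decisive window with output $\{y_i:i\in I\}$. These sets are measurable and invariant under rotations.

Take a unit-intensity Poisson process on the torus $\mathbb R^d/2r\mathbb Z^d$ and lift it to $\mathbb R^d$. Open balls of radius $r$ embed in the torus. By the Mecke formula, the expected number of torus points with a non-decisive window is therefore $(2r)^dq_F(r)$. This is less than the probability that the process is nonempty.

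Almost surely no distance equals $r$. By Lebesgue's density theorem, almost surely each decisive window is a density point of its set $W(n,I)$. Hence there is a nonempty, locally finite, periodic set $P$ such that:

- every window of $P$ belongs to some $W(n,I)$ and is a density point of it;
- for some $\gamma\in(0,r)$, no distance in $P$ lies in $[r-\gamma,r+\gamma]$.

The outputs of the windows define a periodic directed graph on $P$, with edges shorter than $r$.

**Step 2: perturbations.** Let $0<\delta<\gamma/3$. To *perturb* a finite set means to add to each point an independent uniform vector in $B(0,\delta)$.

Let $v\in P$ have window $(y_1,\dots,y_n)\in W(n,I)$. Suppose that $v$ and the points $v+y_i$ are first moved so that each relative position $y_i$ changes by at most $\delta$, and are then perturbed. Given the perturbation of $v$, the new tuple of relative positions is uniform on a product of $\delta$-balls contained in $\prod_iB(y_i,3\delta)$. By the density property, it lies outside $W(n,I)$ with probability at most $p(\delta)$, where
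$$p(\delta)\to0\quad\text{as }\delta\to0. \tag{1}$$
By periodicity, one function $p$ works for all $v$.

Any pattern of decisive windows that has positive probability in a perturbed finite set also has positive probability in $S$. Indeed, take a ball containing all the relevant windows. Conditioned on their number, the points of $S$ in this ball are independent and uniform, while the perturbed set has an absolutely continuous law. Moreover, by the Mecke formula, almost surely every point of $S$ with a decisive window has the out-neighbours that its window prescribes.

**Step 3: a periodic walk.** Suppose a finite nonempty set $Y\subset P$ contains all out-neighbours of its points. Perturb the points of $P$ within distance $2r$ of $Y$. For small $\delta$, with probability at least $1-|Y|p(\delta)>0$, all points of $Y$ keep decisive windows and the same out-neighbours. By Step 2 this contradicts hypothesis 1.

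So infinitely many points can be reached from each point of $P$. By König's lemma there is an infinite self-avoiding directed path. Two of its vertices differ by a nonzero period $h$. Repeating the part between them gives a directed walk $(v_j)_{j\in\mathbb Z}$ with $v_{j+s}=v_j+h$ for some $s\ge1$.

Rotate so that $h=|h|e_1$. Choose a tube $\mathcal T=\{x:x_2^2+\dots+x_d^2<a^2\}$ that contains all the balls $B(v_j,r)$.

**Step 4: bending.** Let $D$ be the largest number of points of $P$ in a ball of radius $2r$. Fix $\delta$ with $ep(\delta)(D+1)\le1$. For a large integer $m$, put $\varrho=m|h|/2\pi$ and
$$\Phi(x)=\Big((\varrho+x_2)\sin\frac{x_1}{\varrho},\ (\varrho+x_2)\cos\frac{x_1}{\varrho},\ x_3,\dots,x_d\Big).$$
This map is defined on the quotient $\mathcal T/mh\mathbb Z$ and has three properties.

- $\Phi(x+h)=\Theta\Phi(x)$, where $\Theta$ is a rotation by $2\pi/m$.
- $\Phi(x)-\varrho e_2\to x$ uniformly on bounded sets as $m\to\infty$.
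- For large $m$, $|\Phi(x)-\Phi(y)|$ is at least half the distance from $x$ to $y$ in the quotient.

The last property follows by taking representatives with $|x_1-y_1|\le\pi\varrho$ in the identity
$$|\Phi(x)-\Phi(y)|^2=4(\varrho+x_2)(\varrho+y_2)\sin^2\frac{x_1-y_1}{2\varrho}+\sum_{i\ge2}(x_i-y_i)^2 .$$

Take $m|h|>8r$, with $m$ so large that for $0\le j<s$ the map $\Phi$ changes by at most $\delta$ the position relative to $v_j$ of every point within distance $4r$ of $v_j$. All other points of the quotient are mapped to distance at least $2r$ from $\Phi(v_j)$.

Now perturb the finite set $\Phi(P\cap\mathcal T)$. The window of the image of $v_j$ consists exactly of the images of the points in its original window. By (1), except on an event of probability at most $p(\delta)$, this window is decisive and selects the images of the original out-neighbours. The same holds for every $j\in\mathbb Z$, because the sets $W(n,I)$ and the law of the perturbations are invariant under $\Theta$.

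The exceptional event at a vertex depends only on the perturbations of points within quotient distance $r$ of that vertex. So it is mutually independent of all but at most $D$ of the other exceptional events. By the local lemma, with positive probability none occurs. The images of $v_0,v_1,\dots,v_{ms}$ then form a closed directed walk.

Decompose this walk into simple directed cycles. The increments of the original coordinate $x_1$ sum to $m|h|\neq0$ over the whole walk. Over a cycle of length two they sum to zero, since the sum is a multiple of $m|h|$ of absolute value less than $2r$. Hence some cycle has at least three vertices. By Step 2 this contradicts hypothesis 2. ∎

## 3. A space-filling contour

This section is deterministic. Put $b=200^{d+1}$ and $L_k=b^k$.

A *system of nets* is a sequence of sets $N_k\subset\mathbb R^d$, $k\ge0$, such that:

- distinct points of $N_k$ are at distance at least $L_k$;
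- every point of $\mathbb R^d$ is within distance $2L_k$ of $N_k$;
- the points of $N_k$ carry distinct real labels.

Every unspecified choice below is among finitely many objects on labelled points, and we take the lexicographically first. The construction therefore commutes with isometries.

Call the points of $N_0$ *vertices*. Two vertices are adjacent if their closed Voronoi cells meet. This defines a graph $G$ of bounded degree, with edges of length at most 4.

For $Y\subset\mathbb R^d$, let $[Y]$ be the set of vertices whose cells meet $Y$. These vertices lie within distance 2 of $Y$. If $Y$ is connected, then $[Y]$ is connected in $G$.

### 3.1 Blocks and cores

**Lemma 4.** For each $k$ there is a partition of $N_0$ into connected sets $Q_k(x)$, $x\in N_k$, called *$k$-blocks*, such that
$$N_0\cap B(x,L_k/3)\subset Q_k(x)\subset B(x,3L_k). \tag{2}$$
For $k\ge1$, each $Q=Q_k(x)$ is a union of $(k-1)$-blocks, its *sub-blocks*. It has a *core* $K\subsetneq Q$, also a union of sub-blocks, such that $K$ and $Q\setminus K$ are connected, $K\supset[B(x,L_k/8)]$, and $K$ has no neighbour outside $Q$.

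By volume comparison, (2) implies that
$$\text{a ball of radius }tL_k\text{ meets at most }(2t+7)^d\text{ of the $k$-blocks}. \tag{3}$$

*Proof.* Let $Q_0(x)=\{x\}$. Given the $k$-blocks, write $\ell=L_k$ and $L=L_{k+1}$.

The Voronoi cell $V_x$ of $x$ in $N_{k+1}$ is convex, contains $B(x,L/2)$, and lies within distance $2L$ of $x$. Put
$$V'_x=x+(1-20/b)(V_x-x).$$
By convexity, $V'_x+B(0,10\ell)\subset V_x$. Also $V_x'\supset B(x,L/3)$, and every point of $V_x$ is within $40\ell$ of $V'_x$.

The *seed* of $x$ is the family of $k$-blocks that meet $[V'_x]$. Its union is connected and lies within $2+6\ell\le8\ell$ of $V'_x$. So different seeds are disjoint.

Assign each $k$-block to its nearest seed in the adjacency graph of $k$-blocks, breaking ties by the label of $x$. Let $Q_{k+1}(x)$ be the union of the blocks assigned to $x$. It is connected, because all blocks on a shortest path from a block to its assigned seed have the same assignment. The first inclusion in (2) is clear.

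For the second inclusion, join any vertex $v$ to some $V'_x$ by a line segment $Y$ of length at most $40\ell$. The connected set $[Y]$ lies in $B(v,43\ell)$. By (3), every $k$-block is therefore within $93^d$ steps of a seed. Each step adds at most $4+6\ell\le10\ell$ to the Euclidean distance, and $10\cdot93^d\ell<L$. This proves (2).

Now let $Q=Q_{k+1}(x)$, and let $O$ be the union of the $k$-blocks that meet $[\partial B(x,L/4)]$. The set $O$ is connected because $d\ge2$. It lies within $8\ell$ of the sphere, so it is contained in $Q$ and disjoint from $[B(x,L/8)]$.

Let $K$ be the component of $Q\setminus O$ containing $[B(x,L/8)]$. It is a union of sub-blocks. The union of its Voronoi cells is connected and avoids the sphere, so it lies in $B(x,L/4)$. Hence all neighbours of $K$ lie in $Q$. Every other component of $Q\setminus O$ is adjacent to $O$, so $Q\setminus K$ is connected. ∎

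Note that any two cores are nested or disjoint.

### 3.2 An auxiliary tree

Choose edge sets $E_0\supset E_1\supset\cdots$ as follows. The set $E_0$ consists of all edges of $G$. For each pair of adjacent $(k+1)$-blocks, put into $E_{k+1}$ one edge of $E_k$ joining them. Inductively, $E_k$ contains exactly one edge between each pair of adjacent $k$-blocks.

We give each block $Q$ a spanning tree $T(Q)$. For a $(k+1)$-block with core $K$, start with the trees of its sub-blocks. Add edges of $E_k$ to obtain spanning trees of $K$ and of $Q\setminus K$. Then add one edge of $E_k$ between these two sets, called the *stalk* of $K$.

Let $T$ be the union of all the trees $T(Q)$. It is a forest with three properties:

- its edges inside a block $Q$ are those of $T(Q)$;
- every edge of $T$ leaving a $k$-block belongs to $E_k$;
- the only edge of $T$ leaving a core is its stalk.

The *terminals* of a $k$-block $Q$ are the endpoints in $Q$ of edges of $E_k$ and, if $k\ge1$, the endpoint of the stalk in the core of $Q$. The *skeleton* of $Q$ is the smallest subtree of $T(Q)$ containing the terminals. Its *junctions* are the terminals and the vertices of skeleton degree at least 3. The junctions cut the skeleton into paths, called *segments*.

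Let $J_k$ be the set of junctions of all $k$-blocks, so that $J_0=N_0$. By (3) with $t=7$, a block has at most $21^d$ terminals, and hence at most $2\cdot21^d$ junctions. By (3) with $t=1$,
$$\text{a ball of radius $L_k$ contains at most }A:=2\cdot189^d\text{ points of }J_k. \tag{4}$$
Note that $b\ge100A$.

We also have $J_{k+1}\subset J_k$. Indeed, a terminal of level $k+1$ is an endpoint of an edge of $E_k$, so it is a terminal of level $k$. Any other $v\in J_{k+1}$ has three paths to terminals of level $k+1$, disjoint except at $v$. Each path either ends in the sub-block of $v$ or leaves it through an edge of $E_k$. So either $v$ is a terminal of that sub-block, or it has degree at least 3 in the skeleton of that sub-block.

### 3.3 The contour

A *dart* is a directed edge $(u,v)$ of $T$, with *tail* $u$. Given a cyclic order of the $T$-neighbours of each vertex, the *contour* is the permutation of darts $(u,v)\mapsto(v,w)$, where $w$ follows $u$ in the order at $v$. A *stretch* is a finite sequence of consecutive darts.

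When the contour enters a finite component of $T-v$ from $v$, it traverses every dart with tail in that component and then returns to $v$. This follows by induction on the size of the component.

We choose the cyclic order at $v\in J_k\setminus J_{k+1}$ at stage $k+1$. All edges of $T$ at $v$ are known by then, since later edges lie in $E_{k+1}$ and have their endpoints in $J_{k+1}$.

Suppose such a vertex $v$ is interior to a segment of a $(k+1)$-block $Q$, with neighbours $u,w$ on that segment. The components of $T(Q)-v$ containing neither $u$ nor $w$ are the *bushes* at $v$. They contain no terminal of $Q$, so they are finite components of $T-v$. Call $v$ *rich* if one of its bushes contains the core of a $k$-block.

We say that $v$ *serves* the direction $u\to v\to w$ if its cyclic order is $u$, then all neighbours in bushes, then $w$. In that case the contour, after the dart $(u,v)$, traverses all the bushes and then takes $(v,w)$.

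On each segment that has rich vertices, let one rich vertex serve one direction of the segment, and let all its other rich vertices serve the opposite direction. At all remaining vertices, order the neighbours by label.

The *local data* of a vertex are its Voronoi cell, its labelled neighbours in $G$, its edges in $T$, their cyclic order, and which of them are stalks, with the side on which each core lies.

Each operation at stage $j$ uses only $N_j$ and the results of earlier stages within distance $CL_j$. Summing these distances gives the following lemma.

**Lemma 5.** There is $C_1=C_1(d)\ge5$ such that the labelled nets $N_0,\dots,N_{k+1}$ in $B(v,C_1L_{k+1})$ determine whether $v\in J_{k+1}$. If $v\notin J_{k+1}$, they also determine the local data of $v$. ∎

The next lemma is the main property of the contour. Put $\varepsilon=1/(112b^2)$.

**Lemma 6 (sweeping).** Let $t\ge1/\varepsilon$. Suppose a stretch visits a vertex $p$ and, earlier or later, a vertex at distance at least $t$ from $p$. Then there is a ball $B\subset B(p,2t)$ of radius $\varepsilon t$ such that every dart with tail in $[B]$ occurs in the stretch, and is neither its first nor its last dart.

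*Proof.* Shorten the stretch so that one end is $p$, the other end is at distance at least $t$ from $p$, and all its vertices are within $t+4$ of $p$. Let $\pi$ be the simple path in $T$ from its initial to its final vertex.

Let $k\ge1$ be maximal with $14L_{k+1}\le t$. Write $\ell=L_k$ and $L=L_{k+1}$. Then $\ell/8>\varepsilon t$.

*The path $\pi$ contains a long segment.* It meets each $(k+1)$-block in a subpath. Let $z_0$ be its last vertex in its first block, and $z'$ its first vertex in its last block. Blocks have diameter less than $6L$, so $|z_0-z'|\ge2L$.

Between these two vertices, $\pi$ is a concatenation of segments and edges of $E_{k+1}$. Their successive endpoints $z_0,z_1,\dots$ are distinct points of $J_{k+1}$. By (4), at most $A$ of them lie in $B(z_0,L)$. So $|z_i-z_{i+1}|\ge L/A$ for some $i$. Since $L/A>4$, the corresponding piece is a segment $\sigma$.

*The segment $\sigma$ has at least two rich vertices.* Each sub-block that it meets accounts for at most $6\ell+4\le10\ell$ of the distance between its ends. So it meets at least $b/(10A)\ge10$ sub-blocks.

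Let $Q'$ be one of these that contains neither end of $\sigma$, and let $K'$ be its core. The path $\sigma\cap Q'$ has terminals of $Q'$ as its ends. It avoids $K'$, because only one edge of $T$ leaves $K'$.

Let $v$ be the vertex of $\sigma\cap Q'$ closest in $T(Q')$ to the terminal in $K'$. Either $v$ is an end of $\sigma\cap Q'$, or it has degree at least 3 in the skeleton of $Q'$. In both cases $v\in J_k$. It is interior to $\sigma$, and $K'$ lies in a bush at $v$. So $v$ is rich. Different choices of $Q'$ give different rich vertices.

*Conclusion.* Some rich vertex $v$ serves the direction $u\to v\to w$ in which $\pi$ traverses $\sigma$. Since $T$ is a forest, the stretch contains $(u,v)$ and later $(v,w)$. Between these darts it traverses every dart with tail in the core of some block $Q_k(x)$.

Take $B=B(x,\varepsilon t)$. Then $[B]$ is contained in that core. Every point of $B$ is within 2 of a visited vertex, so $B\subset B(p,2t)$. ∎

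## 4. The line, the tree, and the proof of Theorem 3

In this section $S$ is any almost surely nonempty stationary point process, and $(N_k)$ is a system of nets that is an equivariant function of $S$.

**Lemma 7.** Almost surely, every bounded set is contained in $B(x,L_k/8)$ for some $k\ge1$ and $x\in N_k$.

*Proof.* The event is translation-invariant. If it fails with positive probability, condition on its failure. The nets remain stationary.

The closed balls of radius $2L_k$ about $N_k$ cover space, and the balls of radius $L_k/16$ are disjoint. So the origin lies in one of the smaller balls with probability at least $32^{-d}$, for every $k$. With probability at least $32^{-d}$ this happens for infinitely many $k$. That implies the event, a contradiction. ∎

Thus every finite set of vertices lies in a core. The darts with tail in a core form an interval of the contour. This interval is immediately preceded by the stalk directed inwards, the *entry dart*. It ends with the stalk directed outwards, the *exit dart*. It follows that the contour has a single orbit, which orders all darts like $\mathbb Z$.

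**The line.** Assign each point of $S$ to its nearest vertex $v$, breaking ties by label. *List* the point at the dart from $v$ to its $T$-neighbour of least label. Order the finitely many points listed at one dart by an equivariant tie-breaking rule, specified in each application below.

The contour now orders $S$, with finitely many points between any two. There is no first or last point, because a stationary process has no equivariantly distinguished point. So we obtain a succession line $(X_j)_{j\in\mathbb Z}$, with indices defined up to a shift.

**The tree.** The points assigned to a core form an interval of the line, which we call a *core interval*. Core intervals are nested or disjoint, and every finite set of points lies strictly between the ends of one of them.

Define $\alpha(X_j)=X_i$, where $i<j$ is the least index such that $[i,j]$ is a core interval. If there is no such index, put $\alpha(X_j)=X_{j-1}$. There are only finitely many candidates for $i$, since a core interval containing $j$ and $j+1$ contains all core intervals that end at $j$.

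Let $[i,j]$ be a core interval. Since core intervals are nested or disjoint, each index in $(i,j)$ has its mother in $[i,j)$, and no index outside $(i,j)$ has its mother in $(i,j)$. So each index in $(i,j)$ descends from $i$ and has all its own descendants in $(i,j)$. Therefore $\alpha$ defines a connected tree in which every point has finitely many descendants. This tree is locally finite and one-ended.

Suppose $j$ descends from $i$, and $i<j'<j$. Then $j'$ either lies on the ancestral path from $j$ to $i$, or lies inside a core interval spanned by an edge of that path. In both cases $j'$ descends from $i$. So each point and its descendants form an interval starting at that point. This says that the line is the preorder traversal of the tree, with sisters ordered as on the line.

**Proof of Theorem 3.** Rescale so that $\lambda=1$. The group $\Gamma\cap O(d)$ is compact, so there is a real Borel function $\iota$ on configurations whose level sets are the orbits of this group. Give each $y\in\mathbb R^d$ the label $\iota(S-y)$. These labels are equivariant, and they are distinct because the stabilizer of $S$ is trivial. We also use them for tie-breaking.

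Let $D_i$ be the set of affine combinations of $d+1$ points of $S$ at mutual distances at most $i$, with coefficients in $i^{-1}\mathbb Z\cap[-i,i]$. Each $D_i$ is locally finite. Their union is dense, since a nonempty stationary process affinely spans $\mathbb R^d$.

To build $N_k$, enumerate the pairs $(i,I)$, where $I$ is an interval with rational ends. At step $(i,I)$, accept $y\in D_i$ if it is the only point of $D_i\cap B(y,L_k)$ with label in $I$, and no previously accepted point lies in $B(y,L_k)$. The accepted set is $L_k$-separated and comes within $L_k$ of every point of $\bigcup_i D_i$. So we have a system of nets, and hence a tree and a line.

Let $g_j\ge0$ be the number of contour steps from the dart of $X_j$ to the dart of $X_{j+1}$. Let each dart send unit mass to the last point listed strictly before it. By mass transport, $\mathbb E^\circ g_0$ equals the intensity of darts, which is at most $C$. The successor map is an equivariant bijection, so mass transport also gives $\mathbb E^\circ g_j=\mathbb E^\circ g_0$ for all $j$.

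A ball of radius $\varepsilon t$ meets at least $(\varepsilon t/2)^d$ Voronoi cells. By Lemma 6, a stretch of $m$ darts therefore has diameter at most $Cm^{1/d}$. Hence
$$\max_{|j|\le n}|X_j|^d\le C\Big(1+\sum_{j=-n}^{n-1}g_j\Big).$$
Taking expectations completes the proof. ∎

## 5. Local nets from the Poisson process

From now on $S$ is Poisson again.

### 5.1 Extracting randomness

A *close pair* is a pair of points of $S$ at distance less than 1. A close pair with midpoint $m$ is *special* if $B(m,2)$ contains no other point of $S$, and no other close pair has its midpoint within distance 10 of $m$.

Let $M$ be the set of midpoints of special pairs, and let $S^-$ be $S$ with these pairs removed. Write the pair at $m\in M$ as $m\pm w_m$, and put $U_m=(2|w_m|)^d$.

**Lemma 8.** Given $(M,S^-)$, the variables $U_m$ are independent and uniform on $[0,1]$.

*Proof.* Replace one special pair by $m\pm w$ with $0<|w|<1/2$. The new points are at distance more than $3/2$ from all other points, so no other close pair is created or destroyed. The pair remains special. Every other midpoint $m'$ is at distance more than 10 from $m$, so $S\cap B(m',2)$ is unchanged. Thus $(M,S^-)$ is unchanged.

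Now apply the multivariate Mecke formula to the $2n$ points of $n$ distinct special pairs, and change variables to $(m_i,w_i)_{i\le n}$. By the previous paragraph, neither the event that these pairs are special nor the resulting $(M,S^-)$ depends on the $w_i\in B(0,1/2)$. So the integrals over the $w_i$ factor out. For $w$ uniform in $B(0,1/2)$, the variable $(2|w|)^d$ is uniform on $[0,1]$, and the lemma follows. ∎

The event that $M$ meets $B(z,1)$ has positive probability and depends only on $S\cap B(z,12)$. Hence
$$\mathbb P\big(|M\cap B(z,t)|\le d\big)\le Ce^{-ct^d}. \tag{5}$$

Give each $m\in M$ the orthonormal frame obtained by Gram–Schmidt from the vectors to its $d$ nearest other points of $M$, in order of distance. This is almost surely well defined: special pairs are disjoint, so the factorial moment measures of $M$ are absolutely continuous.

Fix a Borel map that turns a uniform variable into a family of independent Poisson processes on $\mathbb R^d$, indexed by $k\ge0$ and $i\ge1$, with intensities $L_k^{-d}$ and independent uniform labels. Apply it to $U_m$. Place the result in space using the origin $m$ and the frame at $m$, and keep only the part in the Voronoi cell of $m$ in $M$. Taking the union over $m$ gives a family $\Xi=(\Xi_{k,i})$.

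The family $\Xi$ is an isometry-equivariant function of $S$. By Lemma 8, given $(M,S^-)$ it consists of independent labelled Poisson processes with the stated intensities. In particular,
$$\Xi\text{ is independent of }(M,S^-). \tag{6}$$

### 5.2 The nets

We build $N_k$ from $(\Xi_{k,i})_{i\ge1}$. By scaling it suffices to describe $k=0$.

Let $\rho_i=2-i^{-1/(2d)}$. In round $i$, accept $y\in\Xi_{0,i}$ if both of the following hold:

- $y$ is *isolated*, meaning that $B(y,1)$ contains no other point of $\Xi_{0,i}$;
- all points accepted in earlier rounds are at distance at least $\rho_i$ from $y$.

Let $N_0$ be the set of accepted points, with their labels. It is 1-separated. By induction, a decision in round $i$ depends only on the input within distance $2i$.

Call $z\in\mathbb R^d$ *$n$-open* if it is at distance at least $\rho_{2n}$ from all points accepted in rounds $1,\dots,n$.

**Lemma 9.** A given unit ball contains an $n$-open point with probability at most $Cn^{-d-1}$.

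*Proof.* Let $\delta=\rho_{2n}-\rho_n=cn^{-1/(2d)}<1$, and suppose $z$ is $n$-open. An isolated point of $\Xi_{0,i}$ in $B(z,\delta)$, with $i\le n$, would be at distance at least $\rho_n\ge\rho_i$ from all earlier accepted points. It would be accepted, contradicting the openness of $z$. So there is no such point.

For $z$ in the given unit ball, $B(z,\delta)$ contains one of $C\delta^{-d}$ fixed balls of radius $\delta/2$. Each of these contains an isolated point of $\Xi_{0,i}$ with probability at least $c\delta^d$, independently over $i$. So the required probability is at most $C\sqrt n\,e^{-c\sqrt n}$. ∎

A point at distance at least 2 from $N_0$ would be $n$-open for every $n$. So almost surely $(N_k)$ is a system of nets.

A point accepted after round $2n$ is $n$-open. Consequently, if a set contains no $n$-open point, then both this fact and the accepted points in the set can be read from the input within distance $4n$ of the set. At scale $j$ this distance is $4nL_j$.

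Call a vertex $v$ *$t$-settled* if there is $k\ge0$ with $2C_1L_{k+1}\le t$ such that:

- $v\notin J_{k+1}$;
- for every $j\le k+1$, the ball $B(v,C_1L_{k+1})$ contains no $\lfloor t/(10L_j)\rfloor$-open point of the procedure at scale $j$.

By Lemma 5 and the preceding paragraph, the restriction of $\Xi$ to $B(v,t)$ then certifies that $v$ is a $t$-settled vertex and determines its local data.

**Lemma 10.** For large $t$, the vertices that are not $t$-settled have intensity at most $Ct^{-d}$.

*Proof.* Let $\kappa$ be the largest $k$ with $2C_1L_{k+1}\le t$. By (4), $J_{\kappa+1}$ has intensity at most $Ct^{-d}$. Every other vertex lies in $J_k\setminus J_{k+1}$ for some $k\le\kappa$.

A cube of side $L_k$ contains at most $C$ points of $J_k\setminus J_{k+1}$. If one of them is not $t$-settled, then for some $j\le k+1$ there is a $\lfloor t/(10L_j)\rfloor$-open point at scale $j$ within $C_1L_{k+1}$ of the cube. By Lemma 9, this has probability at most
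$$\sum_{j\le k+1}C\,(L_{k+1}/L_j)^d\,(L_j/t)^{d+1}\le C(L_k/t)^{d+1}.$$
The total intensity is therefore at most
$$Ct^{-d}+C\sum_{k\le\kappa}L_k^{-d}(L_k/t)^{d+1}\le Ct^{-d}.\qquad∎$$

## 6. Proof of Theorem 2

Apply Section 4 to the nets of Section 5. Order the points listed at one dart lexicographically by their distances to their nearest and second nearest neighbours in $S$. Almost surely there are no ties, because all interpoint distances are distinct.

The construction is isometry-equivariant and defined on an invariant set of full measure. So it is also defined $\mathbb P^\circ$-almost surely. Part (a) was proved in Section 4.

### Proof of (c)

Let $\mathcal H(r,n)$ be the event that some ball of radius $\varepsilon r/3$ inside $B(0,2r)$ contains fewer than $n$ points. Every such ball contains one of $C$ fixed balls of half that radius. By the Poisson lower tail bound,
$$\mathbb P^\circ(\mathcal H(r,n))\le e^{-cr^d}\qquad\text{for }r\ge Cn^{1/d}. \tag{7}$$
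We may assume $r\ge3/\varepsilon$. Let $p$ be the vertex to which $0$ is assigned, so $|p|\le2$.

Suppose $|X_j|>r$ for some $|j|\le n$. The stretch between the darts of $X_0$ and $X_j$ visits $p$ and a vertex at distance at least $r-4\ge r/3$ from $p$. Fewer than $n$ points are listed strictly inside this stretch. Lemma 6 with $t=r/3$ gives $\mathcal H(r,n)$.

Suppose now that $|\alpha(0)|>r$ and that $\alpha(0)$ is not the predecessor of $0$. Then $\alpha(0)$ and $0$ are the first and last points of a core interval. Let $u$ be the endpoint of the stalk in that core. Consider the stretch from the dart of $0$ to the exit dart, and the stretch from the entry dart to the dart of $\alpha(0)$. Both visit $u$, and neither has a point listed strictly inside it.

If $|u-p|\ge r/3$, apply Lemma 6 to the first stretch at $p$. Otherwise the second stretch reaches distance at least $r-4-r/3\ge r/3$ from $u$, and we apply Lemma 6 to it at $u$. In both cases $\mathcal H(r,1)$ occurs. Now (7) proves (c).

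### Proof of (b)

We work with the stationary process. Call $t$ *good* if every ball of radius $\varepsilon t/2$ inside $B(0,3t)$ contains at least $d+1$ points of $M$. Let $H$ be the least integer $h\ge1/\varepsilon$ such that all real $t\ge h$ are good. It is a function of $M$. By (5) and a union bound,
$$\mathbb P(H>h)\le Ce^{-ch^d}.$$

**Step 1: the outputs depend only on nearby local data.** A *gap* is a stretch from one dart at which points are listed to the next such dart.

For $t\ge H$, a gap that visits $B(0,t)$ stays in $B(0,2t)$. Otherwise Lemma 6 gives a ball of radius $\varepsilon t$ in $B(0,3t)$ with no point of $S$. But the concentric ball of half that radius contains a point of $M$, whose pair lies in the larger ball.

Let $x\in S\cap B(0,1)$. Its successor and predecessor are found at its own dart or by following an adjacent gap.

A core interval ends at $x$ exactly when three conditions hold. The point $x$ is the last one listed at its dart. The exit dart of the core occurs in the following gap, before the final dart of that gap. The entry dart, which is the reverse of the exit dart, does not occur earlier in that gap. The first point of such an interval is found by following the contour forwards from the entry dart, within one more gap. The largest such interval is the one with the latest exit dart. This determines $\alpha(x)$.

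A daughter of $x$ is either its successor or the last point of a core interval starting at $x$. These candidates are found in the symmetric way, and we then compute their mothers.

All these searches follow chains of at most four gaps, each sharing a vertex with the previous one. So they stay in $B(0,16H)$. Since $16H$ is good, the two nearest neighbours of every point encountered lie in $B(0,20H)$. Thus all four outputs at $x$ are determined by $S$ and the local data in $B(0,20H)$.

**Step 2: a local procedure.** Let $r$ be large and put $s=r/6$. The following procedure reads only $S\cap B(0,r-1)$.

1. It computes $M$ and the variables $U_m$ in $B(0,3s)$. It gives up if $s$ is not good.
2. Otherwise it knows the nearest point of $M$ to every location in $B(0,2s)$, together with its frame. So it computes $\Xi$ in $B(0,2s)$.
3. It finds all $s$-settled vertices in $B(0,s)$, with their local data.
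4. It runs the searches of Step 1, and gives up if they need information that it does not have.

Any answer it gives is almost surely correct. It does not give up if $20H\le s$ and all vertices in $B(0,20H)$ are $s$-settled.

For $x\in B(0,1)$ we have $B(0,r-1)\subset B(x,r)$. So, by the Mecke formula and Fubini's theorem, almost surely the $r$-window of $x\in S\cap B(0,1)$ is decisive whenever the procedure answers at $x$.

**Step 3: the estimate.** Put
$$Z=|S^-\cap B(0,1)|+2|M\cap B(0,2)|.$$
Then $|S\cap B(0,1)|\le Z\le|S\cap B(0,3)|$. Let $\mathcal U$ be the stationary set of vertices that are not $s$-settled. For each of the four rules, the Mecke formula and Step 2 give
$$|B(0,1)|\,q_F(r)\le\mathbb E\big[Z\,\mathbf 1_{\{20H>s\}}\big]+\mathbb E\big[Z\,|\mathcal U\cap B(0,20H)|\big].$$

The first term is at most $Ce^{-cr^d}$, by the Cauchy–Schwarz inequality. In the second term, $(Z,H)$ is a function of $(M,S^-)$, while $\mathcal U$ is a function of $\Xi$. By (6) and Lemma 10, this term is at most
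$$C\,\mathbb E[ZH^d]\,s^{-d}\le Cr^{-d}.$$
This proves (b) for large $r$. Enlarging $C$ covers all $r>0$. ∎
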